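\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{dm}{\par{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\G}{\mathfrak G}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\co}{\mathfrak a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf 1}

\begin{document}
\title{Reconstruction of coactions of finite quantum groupoids via the regular corepresentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Vainerman--Vallin duality between coactions of a finite quantum groupoid on unital $C^*$-algebras and module $C^*$-categories with a generator. The algebra is found inside an explicit $C^*$-algebra, from which it inherits its product, involution, norm and coaction.
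\end{abstract}

\tableofcontents

\footnote{AMS Subject Classification [2020]: 18M20, 16T05, 46L05.}
\footnote{Keywords: weak Hopf $C^*$-algebras, module $C^*$-categories, Tannaka-Krein duality, Fell absorption.}
\newpage

\section{Introduction}

Finite quantum groupoids, or weak Hopf $C^*$-algebras \cite{BNSz}, \cite{NV}, provide concrete models for unitary fusion categories. Vainerman and Vallin \cite{VV1} proved that their coactions on unital $C^*$-algebras correspond to module $C^*$-categories with a generator, and later applied this to Yetter-Drinfeld algebras and coideals \cite{VV2}. For compact quantum groups the corresponding duality is due to De Commer and Yamashita \cite{DY} and to Neshveyev \cite{Nes}.

The proofs in \cite{DY}, \cite{Nes} and \cite{VV1} follow a pattern going back to Woronowicz \cite{Wor}. One forms a direct sum of vector spaces indexed by the irreducible corepresentations, defines a product, an involution and a coaction on it, and checks their axioms. One then obtains a $C^*$-norm from the positivity of a conditional expectation, and finally shows that two constructions are inverse to each other. Jones and Penneys \cite{JP} have a version for abstract tensor categories, but their algebras are internal to the category, and being $C^*$ is by definition a property of the module category.

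The purpose of this paper is to prove the theorem of \cite{VV1} without building an algebra in this way. We represent the given module category by matrices over an explicit $C^*$-algebra which already carries a coaction, and take the linear span of the entries. There is then no product, involution or norm to construct. We need no weak tensor functors, spectral subspaces, conditional expectations, canonical group-like element or formulas for the rigidity morphisms.

The paper is organized as follows. Section 2 fixes the definitions and lists the standard facts that we use. In Section 3 we attach to an algebra $A$ with a coaction a category $\CC_A$ of matrices over $A$. Sections 4, 5 and 6 contain the proof of the main result.

\begin{theorem}\label{main}
For every finite quantum groupoid $\G$ there is an equivalence between:

(i) the category whose objects are unital $\G$-$C^*$-algebras and whose morphisms are unital equivariant $*$-homomorphisms;

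(ii) the category whose objects are pairs $(\MM,M)$ formed by a left $UCorep(\G)$-module $C^*$-category and a generator of it, and whose morphisms are equivalence classes of unitary module functors preserving the generators.
\end{theorem}

This is Theorem 1.1 of \cite{VV1}, where $\G$ is regular and coconnected; it is restated for regular $\G$ in \cite{VV2}. Our argument uses neither hypothesis.

The proof rests on two propositions. In Section 4 we show that a closed module subcategory of $\CC_D$ with the same objects is $\CC_A$ for an invariant $C^*$-subalgebra $A\subset D$. In Section 5 we show that tensoring with the regular corepresentation $L$ embeds any $(\MM,M)$ into such a category, $D$ being a corner of $End(L\boxtimes M)\otimes B$, where $B$ is the algebra of $\G$. Together they give essential surjectivity. The first one, applied to the graph of a functor, also gives fullness (Section 6), so we never construct an inverse functor.

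Several ingredients come from earlier work. For compact quantum groups, the category of matrices and the reduction in Lemma \ref{reduction} are in Neshveyev and Yamashita \cite{NY}, Section 1. Lemma \ref{symbol} is a concrete form of the internal Hom calculus of Ostrik \cite{Os}, and Lemma \ref{absorb} is Fell's absorption principle for quantum groupoids. The idea of inheriting a $C^*$-structure from a regular representation appears for fiber functors on representations of compact groups in \cite{NT}, and a related idea underlies the realization of Q-systems in \cite{CHJP}. What we add is the derivation of the whole theorem from the two propositions above.

We refer to \cite{BNSz}, \cite{BSz}, \cite{BCJ} for finite quantum groupoids and their comodules, and to \cite{EGNO} for module categories. No result of \cite{VV1} enters the proof.

\section{Finite quantum groupoids, corepresentations and module categories}

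{\bf 1. Finite quantum groupoids.} Let $\G=(B,\Delta,S,\varepsilon)$ be a weak Hopf $C^*$-algebra. In particular, $B$ is a finite dimensional $C^*$-algebra and $\Delta:b\mapsto b_1\otimes b_2$ is a coassociative, possibly non-unital, $*$-homomorphism with counit $\varepsilon$. We use the following facts from \cite{BNSz}, Sections 2--4.

The antipode $S$ is a bijective anti-homomorphism of algebras and of coalgebras, $\varepsilon S=\varepsilon$, and $S^{-1}(b)^*=S(b^*)$. The maps
$$
\varepsilon_t(b)=b_1S(b_2)=\varepsilon(1_1b)1_2,\qquad
\varepsilon_s(b)=S(b_1)b_2=1_1\varepsilon(b1_2)
$$
are idempotents onto commuting unital $*$-subalgebras $B_t$ and $B_s$, and $\Delta(1)\in B_s\otimes B_t$. For $b,c\in B$, $y\in B_t$ and $z\in B_s$,
\begin{gather}
\varepsilon(\varepsilon_s(b)c)=\varepsilon(bc)=\varepsilon(b\,\varepsilon_t(c)),\label{w1}\\
\varepsilon_s(b_1)\otimes b_2=1_1\otimes b1_2,\qquad b_1\otimes\varepsilon_t(b_2)=1_1b\otimes 1_2,\label{w2}\\
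\Delta(z)=1_1\otimes z1_2,\quad \Delta(y)=1_1y\otimes 1_2,\quad S(y)b_1\otimes b_2=b_1\otimes yb_2.\label{w3}
\end{gather}
The dual $\hat B$ is again a weak Hopf $C^*$-algebra. The Haar measure $h$ is a faithful positive functional on $B$ satisfying
\begin{equation}\label{haar}
c_1h(bc_2)=S(b_1)h(b_2c).
\end{equation}

{\bf 2. Comodules.} Right $B$-comodules, written $x\mapsto x^1\otimes x^2$, are the same as left $\hat B$-modules. For two comodules $E,E'$ put
$$
\delta(x\otimes y)=x^1\otimes y^1\otimes x^2y^2,\qquad P=(\id\otimes\id\otimes\varepsilon)\delta .
$$
Then $P$ is idempotent and $\delta P=\delta=(P\otimes\id)\delta$. The tensor product of $E$ and $E'$ is the comodule $E\odot E'=P(E\otimes E')$, also denoted by $E\otimes_{B_s}E'$. We write $x\odot y=P(x\otimes y)$. For colinear maps, $f\odot g$ is the restriction of $f\otimes g$; it sends $x\odot y$ to $f(x)\odot g(y)$. This is a monoidal category with trivial associativity constraints (\cite{BSz}, Section 2; \cite{BCJ}). Its unit is $\un=(B_s,\Delta)$, and the unit constraints $l_E:\un\odot E\to E$ and $r_E:E\odot\un\to E$ are the restrictions of $\varepsilon\otimes\id$ and $\id\otimes\varepsilon$.

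\medskip
{\bf 3. Unitary corepresentations.} Scalar products are linear in the second variable, and $\{e_i\}$ denotes an orthonormal basis of the space at hand. A comodule structure $e_j\mapsto\sum_ie_i\otimes U_{ij}$ on a finite dimensional Hilbert space $H_U$ is a matrix $U\in B(H_U)\otimes B$ with $\Delta(U_{ij})=\sum_kU_{ik}\otimes U_{kj}$ and $\varepsilon(U_{ij})=\delta_{ij}$. It is a {\em unitary corepresentation} if $S(U_{ij})=U_{ji}^*$, that is, if $\hat B$ acts by a $*$-representation (see also Remark \ref{partial}). We use the letter $U$ for the comodule as well.

With colinear maps as morphisms, unitary corepresentations form the category $\CC=UCorep(\G)$. By \cite{BSz}, Sections 2 and 3, it is a semisimple monoidal $C^*$-category with duals. The maps $P$ are orthogonal projections, and $l_U$, $r_U$ are unitary.

Unitarity gives $U^*U=(\id\otimes\varepsilon_s)(U)$ and $UU^*=(\id\otimes\varepsilon_t)(U)$. Since $\varepsilon_t(b_1)b_2=b$, it follows that $U$ is a partial isometry. Applied to the entries of $U$, the identities (\ref{w2}) read
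\begin{equation}\label{corep}
(U^*U)_{12}U_{13}=U_{13}\Delta(1)_{23},\qquad U_{12}(UU^*)_{13}=\Delta(1)_{23}U_{12}.
\end{equation}

{\bf 4. Module categories.} A left $\CC$-module $C^*$-category is a $C^*$-category $\MM$ with a bilinear $*$-functor $\boxtimes:\CC\times\MM\to\MM$ and coherent natural unitaries $(X\odot Y)\boxtimes N\cong X\boxtimes(Y\boxtimes N)$ and $\un\boxtimes N\cong N$. In Theorem \ref{main}, as in \cite{VV1}, every projection in $\MM$ is required to be the range projection of an isometry. An object $M$ is a generator if every object admits an isometry into some $U\boxtimes M$.

A morphism $(\MM,M)\to(\MM',M')$ is represented by a linear $*$-functor $F$ with coherent natural unitaries $J_{X,N}:F(X\boxtimes N)\to X\boxtimes F(N)$ and a unitary $u:F(M)\to M'$. Two such triples are equivalent if there is a unitary isomorphism of module functors $\eta:F\to F'$ with $u'\eta_M=u$ (cf. \cite{DY}, Section 7).

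It is convenient to retain only the objects $U\boxtimes M$.

\begin{definition}
An {\bf enlargement} of $\CC$ is a left $\CC$-module $C^*$-category $\NN$ with the same objects as $\CC$, together with a linear $*$-functor $\iota:\CC\to\NN$ identical on objects, such that
$$
X\boxtimes U=X\odot U,\qquad f\boxtimes\iota(g)=\iota(f\odot g),
$$
the associativity constraints are identities, and the unit constraints are $\iota(l_U)$. Projections in $\NN$ need not split. A morphism of enlargements is a linear $*$-functor which is identical on objects and commutes with $\iota$ and with all the maps $T\mapsto\id_X\boxtimes T$.
\end{definition}

\begin{lemma}\label{reduction}
The category (ii) of Theorem \ref{main} is equivalent to the category of enlargements of $\CC$.
\end{lemma}
\begin{dm}
We suppress the constraints of module categories. A pair $(\MM,M)$ gives the enlargement
$$
\MM^0(U,V)=\MM(U\boxtimes M,V\boxtimes M),\qquad \iota(g)=g\boxtimes\id_M .
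$$
A triple $(F,J,u)$ gives the morphism $F^0(T)=\theta_VF(T)\theta_U^*$, where $\theta_U=(\id_U\boxtimes u)J_{U,M}$. An equivalence $\eta$ satisfies $\theta'_U\eta_{U\boxtimes M}=\theta_U$, so $F^0$ depends only on the class of the triple, and we obtain a functor. For each $N\in\MM$ fix an isometry $v_N:N\to U_N\boxtimes M$.

If $F^0=F'^0$, the unitaries $\theta_U'^{\,*}\theta_U$ are natural for all morphisms between the objects $U\boxtimes M$, and they are compatible with $J,J'$ and $u,u'$. Their restrictions $\eta_N=F'(v_N)^*\theta_{U_N}'^{\,*}\theta_{U_N}F(v_N)$ form an equivalence. So our functor is faithful.

Given a morphism $G:\MM^0\to\MM'^0$, choose objects $F(N)$ and isometries $w_N:F(N)\to U_N\boxtimes M'$ with $w_Nw_N^*=G(v_Nv_N^*)$. For $T:N\to N'$ put
\begin{gather*}
F(T)=w_{N'}^*G(v_{N'}Tv_N^*)w_N,\qquad u=G(v_M^*)w_M,\\
J_{X,N}=(\id_X\boxtimes w_N^*)\,G\big((\id_X\boxtimes v_N)v_{X\boxtimes N}^*\big)\,w_{X\boxtimes N}.
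\end{gather*}
In a composite of these maps, each inner factor $ww^*=G(vv^*)$ is absorbed by its neighbours. Hence $(F,J)$ is a unitary module functor, $u$ is unitary, $\theta_U=G(v_{U\boxtimes M}^*)w_{U\boxtimes M}$, and $F^0=G$. So our functor is full.

Finally, given an enlargement $\NN$, let $\MM$ have as objects the pairs $(U,p)$ with $p\in\NN(U,U)$ a projection, as morphism spaces $p'\NN(U,U')p$, and the action $X\boxtimes(U,p)=(X\odot U,\id_X\boxtimes p)$. Then $(\un,\id)$ is a generator, and conjugation by the unitaries $\iota(r_U)$ identifies $\MM^0$ with $\NN$.
\end{dm}

We shall use Frobenius reciprocity in the following form. Let $\overline V$ be a dual of $V$, with $ev:\overline V\odot V\to\un$ and $coev:\un\to V\odot\overline V$, and let $\gamma_U=(coev\odot\id_U)l_U^{-1}$. For $T\in\NN(U,V)$ and $R\in\NN(W,\un)$ put
\begin{align*}
T^\flat&=\iota(ev)(\id_{\overline V}\boxtimes T)\in\NN(\overline V\odot U,\un),\\
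V\triangleright R&=\iota(r_V)(\id_V\boxtimes R)\in\NN(V\odot W,V).
\end{align*}
Naturality and the duality equation give
\begin{equation}\label{frob}
(V\triangleright T^\flat)\,\iota(\gamma_U)=\iota\big(r_V(\id_V\odot ev)\gamma_V\big)\,T=T.
\end{equation}

\section{From coactions to categories of matrices}

{\bf 1. The category $\CC_A$.}

\begin{definition}
A unital $\G$-$C^*$-algebra is a unital $C^*$-algebra $A$ with a $*$-homomorphism $\co:A\to A\otimes B$ which makes $A$ a right comodule and satisfies $\co(1)\in A\otimes B_t$.
\end{definition}

The counit axiom shows that $\co$ is injective. For $z\in B_s$ put $\alpha(z)=(\id\otimes\varepsilon)((1\otimes z)\co(1))$. By (\ref{w3}) we have $b_1\varepsilon(zb_2)=zb$, whence
\begin{equation}\label{alpha}
\co(\alpha(z))=(1\otimes z)\co(1)=\co(1)(1\otimes z).
\end{equation}
Therefore $\alpha:B_s\to A$ is a unital $*$-homomorphism and $\alpha(z)a=a^1\varepsilon(za^2)$. Moreover, $(\alpha\otimes\id)\Delta(1)=(\id\otimes\varepsilon_t)\co(1)=\co(1)$.

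For $U\in\CC$ consider the projection $p_U=(\id\otimes\alpha)(U^*U)\in B(H_U)\otimes A$. By (\ref{w1}),
$$
p_U(\xi\otimes a)=\xi^1\otimes a^1\varepsilon(\varepsilon_s(\xi^2)a^2)=\xi\odot a .
$$
Thus $U\odot A=p_U(H_U\otimes A)$ is a right Hilbert $A$-module, and $\xi\odot a=(\xi\odot1)a$. We identify the $A$-linear maps $U\odot A\to V\odot A$ with the matrices $T\in B(H_U,H_V)\otimes A$ such that $T=p_VTp_U$. We apply $\co$ to vectors and matrices entry by entry; the legs $1,2,3$ refer to the Hilbert space, $A$ and $B$. From (\ref{alpha}), and from the first identity in (\ref{corep}) after applying $\alpha$, we get
\begin{equation}\label{p}
\co(p_U)=(U^*U)_{13}\co(1)_{23},\qquad (p_U)_{12}U_{13}=U_{13}\co(1)_{23}.
\end{equation}

Let $\CC_A(U,V)$ be the space of $A$-linear colinear maps $U\odot A\to V\odot A$.

\begin{lemma}\label{matrix}
A matrix $T\in B(H_U,H_V)\otimes A$ belongs to $\CC_A(U,V)$ if and only if
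\begin{equation}\label{mat}
\co(T)=V_{13}^*T_{12}U_{13}.
\end{equation}
\end{lemma}
\begin{dm}
By (\ref{p}), $\co(p_VTp_U)=(V^*V)_{13}\co(T)(U^*U)_{13}$. So (\ref{mat}) implies $T=p_VTp_U$, and we may assume this equality. On $H_U\otimes A$ we have $\delta(x)=U_{13}\co(x)$. Hence $T$ is colinear if and only if $V_{13}\co(T)=T_{12}U_{13}\co(1)_{23}$, which by (\ref{p}) means
\begin{equation}\label{colin}
V_{13}\co(T)=T_{12}U_{13}.
\end{equation}
Multiplying (\ref{colin}) by $V_{13}^*$ gives (\ref{mat}). Conversely, (\ref{mat}) and the second identity in (\ref{corep}) give
$$
(VV^*)_{14}\co(T)_{123}=V_{13}^*T_{12}\Delta(1)_{34}U_{13}=\co(T)_{123}(UU^*)_{14}.
$$
As $\co$ is injective, $(VV^*)_{13}T_{12}=T_{12}(UU^*)_{13}$. Now multiplying (\ref{mat}) by $V_{13}$ gives (\ref{colin}).
\end{dm}

Condition (\ref{mat}) is stable under adjoints and norm limits, so $\CC_A$ is a $C^*$-category. The tensor product of comodule maps makes it an enlargement:
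$$
\iota(g)=g\odot\id_A,\qquad f\boxtimes T=f\odot T .
$$
Indeed, the algebraic axioms hold in any monoidal category, and $f\odot T$, $f^*\odot T^*$ are mutually adjoint because they are restrictions of $f\otimes T$, $f^*\otimes T^*$. The same applies to $g\odot\id_A$.

A unital equivariant $*$-homomorphism $\varphi:A\to A'$, applied to the entries, preserves (\ref{mat}) and gives a $*$-functor $\varphi_*:\CC_A\to\CC_{A'}$. The map $\varphi_*(T)$ is determined by $\varphi_*(T)(\xi\odot1)=(\id\odot\varphi)(T(\xi\odot1))$, so $\varphi_*$ commutes with $\iota$ and $\boxtimes$. Thus $A\mapsto\CC_A$ is a functor with values in enlargements.

\medskip
{\bf 2. Morphisms into the unit object.} For $R\in\CC_A(W,\un)$ define
$$
[R]:H_W\to A,\qquad [R](\xi)=l_A(R(\xi\odot1))=(\varepsilon\otimes\id)(R(\xi\otimes1)).
$$
The values of $[R]$ are linear combinations of the entries of $R$. Clearly $[R\,\iota(g)]=[R]g$ and $[\id_\un](1_B)=1_A$.

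\begin{lemma}\label{symbol}
(i) The map $R\mapsto[R]$ is a bijection from $\CC_A(W,\un)$ onto the space of colinear maps $H_W\to A$.

(ii) If $R'\in\CC_A(V,\un)$, then $[R'(V\triangleright R)](\eta\odot\xi)=[R'](\eta)\,[R](\xi)$.

(iii) The entries of any $T\in\CC_A(U,V)$ are values of $[T^\flat]$.
\end{lemma}
\begin{dm}
(i) The second identity in (\ref{p}) says that $\xi\mapsto\xi\odot1$ is colinear, so $[R]$ is colinear. The bijection $l_A$ is $A$-linear, so
\begin{equation}\label{free}
l_A(R(\xi\odot a))=[R](\xi)a,
\end{equation}
and $[R]$ determines $R$. If $t:H_W\to A$ is colinear, the map $m(\xi\otimes a)=t(\xi)a$ satisfies $\co m=(m\otimes\id)\delta$, and hence $m=mP$. Then $R=l_A^{-1}m|_{W\odot A}$ lies in $\CC_A(W,\un)$ and $[R]=t$.

(ii) Since $r_V\odot\id_A=\id_V\odot l_A$, we have
\begin{equation}\label{tri}
(V\triangleright R)(\eta\odot\xi\odot1)=\eta\odot[R](\xi)=(\id\otimes[R])(\eta\odot\xi).
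\end{equation}
Now apply (\ref{free}) to $R'$.

(iii) By (\ref{frob}) and (\ref{tri}), $T(\xi\otimes1)=(\id_{H_V}\otimes[T^\flat])(\gamma_U\xi)$.
\end{dm}

Let $K\in\CC$ be the left regular module of $\hat B$, with the scalar product given by a faithful trace. For a vector $x$ of any comodule there is exactly one colinear map $\rho_x$ from $K$ to this comodule with $\rho_x(\hat1)=x$. So Lemma \ref{symbol} (i) gives a bounded linear bijection, natural in $A$,
\begin{equation}\label{omega}
\omega_A:\CC_A(K,\un)\to A,\qquad \omega_A(R)=[R](\hat1).
\end{equation}
By the open mapping theorem it is a homeomorphism.

\section{From subcategories to invariant subalgebras}

Let $D$ be a unital $\G$-$C^*$-algebra. A {\em subenlargement} of $\CC_D$ is a family of closed subspaces $\NN(U,V)\subset\CC_D(U,V)$ which contains $\iota(\CC)$ and is stable under composition, adjoints and the maps $T\mapsto\id_X\boxtimes T$. For example, let $A\subset D$ be a $C^*$-subalgebra which contains $1_D$ and is invariant, i.e., is a subcomodule. By Lemma \ref{matrix}, $\CC_A$ is the subenlargement of matrices with entries in $A$. There are no other examples:

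\begin{proposition}\label{sub}
Let $\NN$ be a subenlargement of $\CC_D$. The entries of its morphisms span an invariant $C^*$-subalgebra $A\subset D$ containing $1_D$, and $\NN=\CC_A$.
\end{proposition}
\begin{dm}
Define $A$ as the closed subspace $\omega_D(\NN(K,\un))$. We claim that, for $R\in\CC_D(W,\un)$,
\begin{equation}\label{test}
R\in\NN(W,\un)\quad\Longleftrightarrow\quad[R](H_W)\subset A .
\end{equation}
Since $[R](\xi)=\omega_D(R\,\iota(\rho_\xi))$, the right hand side says that $R\,\iota(\rho_\xi)\in\NN$ for all $\xi$. This holds if $R\in\NN$. Conversely, the ranges of the maps $\rho_{e_i}$ span $H_W$, so by semisimplicity $\id_W=\sum_i\rho_{e_i}g_i$ for some $g_i\in\CC(W,K)$. Then $R=\sum_iR\,\iota(\rho_{e_i})\iota(g_i)$, which proves (\ref{test}).

Thus $A$ is the union of the ranges of the colinear maps $[R]$ with $R\in\NN$. So it is invariant, contains $1_D$, and is closed under products by Lemma \ref{symbol} (ii). If $T\in\NN$, then $T^\flat\in\NN$, so the entries of $T$ lie in $A$ by Lemma \ref{symbol} (iii). They span $A$, because the values of $[R]$ are combinations of the entries of $R$. As $\NN$ is stable under adjoints, $A^*=A$. Hence $A$ is a $C^*$-subalgebra and $\NN\subset\CC_A$.

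If $T\in\CC_A$, then $[T^\flat]$ takes values in $A$. So $T^\flat\in\NN$ by (\ref{test}), and $T\in\NN$ by (\ref{frob}).
\end{dm}

\section{From module categories to matrices}

{\bf 1. The regular corepresentation.} Let $H_L=B$ with the scalar product $h(b^*c)$ and the comodule structure $b\mapsto b_2\otimes S^{-1}(b_1)$. Its matrix coefficients are $L_{b,c}=h(b^*c_2)S^{-1}(c_1)$, and by (\ref{haar})
$$
S(L_{b,c})=c_1h(b^*c_2)=S(b_1^*)h(b_2^*c)=L_{c,b}^* .
$$
So $L\in\CC$. The restriction of $S$ to $B_s$ is an injective morphism $\un\to L$, so $\un$ is a direct summand of $L$.

Let $\lambda$ be the $*$-representation of $B$ on $H_L$ by left multiplication. By (\ref{w3}), $\lambda(z)$ is colinear for $z\in B_s$. Put
$$
\pi=(\lambda\otimes\id)\Delta:B\to B(H_L)\otimes B,\qquad q=\pi(1)\in\CC(L,L)\otimes B_t .
$$
Then $\pi$ is a $*$-homomorphism and $q$ is a projection. For $U\in\CC$ and $\xi\in H_U$ define
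$$
\tau_U(\xi):H_L\to H_L\otimes H_U,\quad b\mapsto\xi^2b\otimes\xi^1,\qquad\quad\sigma_U(\xi)=\tau_U(\xi^1)\otimes\xi^2 .
$$
If $H_L\otimes H_U$ is written as a sum of copies of $H_L$, then $\sigma_U(e_j)$ is simply the column $(\pi(U_{ij}))_i$. Morphisms with coefficients in $B$ are multiplied as in a tensor product of algebras, and $\odot$, $\boxtimes$ leave the factor $B$ untouched.

\begin{lemma}\label{absorb}
We have $\sigma_U(\xi)\in\CC(L,L\odot U)\otimes B$, and:

(i) $(q\odot\id_U)\sigma_U(\xi)=\sigma_U(\xi)=\sigma_U(\xi)q$;

(ii) $\sigma_U(e_i)^*\sigma_U(e_j)=q(1\otimes(U^*U)_{ij})$ and $\sum_j\sigma_U(e_j)\sigma_U(e_j)^*=q\odot\id_U$;

(iii) $(\id_L\odot g)\sigma_U(\xi)=\sigma_V(g\xi)$ for $g\in\CC(U,V)$;

(iv) $(\sigma_X(\eta)\odot\id_U)\sigma_U(\xi)=\sigma_{X\odot U}(\eta\odot\xi)$ for $\eta\in H_X$.
\end{lemma}
\begin{dm}
For $b,c\in B$, (\ref{w2}) gives
$$
c_3b_2\otimes S^{-1}(c_2b_1)c_1=c_2b_2\otimes S^{-1}(\varepsilon_s(c_1)b_1)=cb_2\otimes S^{-1}(b_1).
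$$
With $c=\xi^2$ this says that $\delta(\tau_U(\xi)b)=\tau_U(\xi)b_2\otimes S^{-1}(b_1)$. Applying $\varepsilon$, we get $P\tau_U(\xi)=\tau_U(\xi)$. So $\tau_U(\xi)\in\CC(L,L\odot U)$, which is the first assertion.

Statement (i) follows from $q=\pi(1)$, and (iii) from the colinearity of $g$. Up to the order of the legs, both sides of (iv) equal $\eta^1\otimes\xi^1\otimes\pi(\eta^2\xi^2)$.

The left hand sides in (ii) are $\pi((U^*U)_{ij})$ and the matrix $(\pi((UU^*)_{ik}))_{i,k}$. By (\ref{w3}), $\pi(z)=q(1\otimes z)$ for $z\in B_s$ and $\pi(y)=q(\lambda(y)\otimes1)$ for $y\in B_t$. So it remains to see that $(\lambda(\varepsilon_t(U_{ik})))_{i,k}$ is the projection $P$ onto $L\odot U$. For $c\in B$ and $y=\varepsilon_t(c)$, (\ref{w1}) and (\ref{w3}) give
$$
\varepsilon(S^{-1}(b_1)c)b_2=\varepsilon(S^{-1}(b_1)y)b_2=\varepsilon(S(y)b_1)b_2=yb .
$$
Hence $P(b\otimes\xi)=\varepsilon_t(\xi^2)b\otimes\xi^1$, as required.
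\end{dm}

{\bf 2. The embedding.} Let $\NN$ be an enlargement. We regard $q$ and $\sigma_U(\xi)$ as morphisms of $\NN$ with coefficients in $B$, by means of $\iota$. Put
$$
D=q\,(\NN(L,L)\otimes B)\,q,\qquad\mathfrak d=(\id\otimes\Delta)|_D .
$$
This is a $C^*$-algebra with unit $q$. By (\ref{w3}), the projection $\mathfrak d(q)$ equals $q_{12}\Delta(1)_{23}$, so it is dominated by $q\otimes1$. Hence $\mathfrak d(D)\subset D\otimes B$ and $\mathfrak d(q)\in D\otimes B_t$. Thus $(D,\mathfrak d)$ is a unital $\G$-$C^*$-algebra, and its map $\alpha$ is $\alpha(z)=q(1\otimes z)$.

\begin{proposition}\label{embed}
For $T\in\NN(U,V)$ put $\widetilde T=(\id_L\boxtimes T)\otimes1_B$. The formula
$$
\Psi(T)_{ij}=\sigma_V(e_i)^*\,\widetilde T\,\sigma_U(e_j)
$$
defines an isometric morphism of enlargements $\Psi:\NN\to\CC_D$.
\end{proposition}
\begin{dm}
The entries lie in $D$ by Lemma \ref{absorb} (i), and clearly $\Psi(T^*)=\Psi(T)^*$. Coassociativity gives $(\id\otimes\Delta)\sigma_U(e_j)=\sum_l\sigma_U(e_l)\otimes U_{lj}$, so
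$$
\mathfrak d(\Psi(T)_{ij})=\sum_{k,l}\Psi(T)_{kl}\otimes V_{ki}^*U_{lj}.
$$
This is (\ref{mat}), so $\Psi(T)\in\CC_D(U,V)$.

Define $\Theta_U:H_U\otimes D\to\NN(L,L\odot U)\otimes B$ by $\Theta_U(\xi\otimes d)=\sigma_U(\xi)d$. The first formula of Lemma \ref{absorb} (ii) gives $\Theta_U(x)^*\Theta_U(x)=\langle x,p_Ux\rangle_D$. So $\Theta_U=\Theta_Up_U$, and $\Theta_U$ is injective on $U\odot D$. The second formula, together with (i), gives
\begin{equation}\label{inter}
\Theta_V(\Psi(T)x)=(q\boxtimes T)\Theta_U(x)=\widetilde T\,\Theta_U(x),\qquad x\in U\odot D .
\end{equation}
This relation determines $\Psi(T)$. It shows that $\Psi$ preserves composition and, by Lemma \ref{absorb} (iii), that it commutes with $\iota$. Lemma \ref{absorb} (iv) gives $\Theta_{X\odot U}(\eta\odot x)=(\sigma_X(\eta)\boxtimes\id_U)\Theta_U(x)$. Using (\ref{inter}) twice, we obtain
\begin{align*}
\Theta_{X\odot V}\big(\Psi(\id_X\boxtimes T)(\eta\odot x)\big)
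&=(\sigma_X(\eta)\boxtimes T)\,\Theta_U(x)\\
&=(\sigma_X(\eta)\boxtimes\id_V)\,\Theta_V(\Psi(T)x)\\
&=\Theta_{X\odot V}(\eta\odot\Psi(T)x).
\end{align*}
Hence $\Psi(\id_X\boxtimes T)=\id_X\boxtimes\Psi(T)$.

If $\Psi(T)=0$, then $q\boxtimes T=\sum_{i,j}\sigma_V(e_i)\Psi(T)_{ij}\sigma_U(e_j)^*=0$. Applying $\varepsilon$ to the factor $B$, we get $\id_L\boxtimes T=0$. As $\un$ is a direct summand of $L$, this gives $\id_\un\boxtimes T=0$, so $T=0$. Thus $\Psi$ is faithful, and a faithful $*$-functor between $C^*$-categories is isometric.
\end{dm}

\section{The equivalence of the two categories}

We can now prove Theorem \ref{main}.

\medskip
\begin{dm}
By Lemma \ref{reduction}, it suffices to show that the functor $A\mapsto\CC_A$ is an equivalence onto the category of enlargements.

{\em It is essentially surjective.} By Proposition \ref{embed}, any enlargement is isomorphic to a subenlargement of some $\CC_D$. By Proposition \ref{sub}, the latter is of the form $\CC_A$.

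{\em It is faithful.} For $\varphi:A\to A'$, the naturality of (\ref{omega}) gives $\varphi=\omega_{A'}\varphi_*\omega_A^{-1}$. This also shows that $\varphi$ is bijective whenever $\varphi_*$ is.

{\em It is full.} Let $F:\CC_A\to\CC_{A'}$ be a morphism. Equip $A\oplus A'$ with the direct sum coaction, and denote its two projections by $\kappa$ and $\kappa'$. By Lemma \ref{matrix},
$$
\CC_{A\oplus A'}(U,V)=\CC_A(U,V)\oplus\CC_{A'}(U,V).
$$
All the operations are componentwise, since $\kappa_*$ and $\kappa'_*$ are morphisms of enlargements. The $*$-functor $F$ is contractive, so its graph $\{(T,F(T))\}$ is closed and is a subenlargement. By Proposition \ref{sub}, the graph equals $\CC_E$ for an invariant unital $C^*$-subalgebra $E\subset A\oplus A'$. The functor $(\kappa|_E)_*$ is bijective, hence so is $\kappa|_E$. Then $\varphi=\kappa'(\kappa|_E)^{-1}$ is a unital equivariant $*$-homomorphism with $\varphi_*=F$.
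\end{dm}

The pair corresponding to $A$ consists of the equivariant direct summands of the Hilbert modules $H_U\otimes_{B_s}A$, with the generator $\un\odot A\cong A$, as in \cite{VV1}.

\begin{example}\rm
Let $B$ be the group algebra of a finite group $\Gamma$. Then $\CC$ consists of the $\Gamma$-graded Hilbert spaces, and the spaces $\NN(\mathbb C_s,\un)$, $s\in\Gamma$, form a Fell bundle. Here $q=1$ and $\sigma_{\mathbb C_s}(1)=\lambda(s)\otimes s$. Our proof produces the cross-sectional algebra of this bundle in an amplification of its regular representation.
\end{example}

\begin{remark}\label{partial}\rm
In \cite{VV1}, unitarity of a corepresentation is expressed in two ways: by $S(U_{ij})=U_{ji}^*$, and by asking that $U$ be a partial isometry. We saw that the first condition implies the second. Let us check the converse for regular $\G$ (i.e., $S^2=\id$ on $B_t$), so that the comparison of the statements does not depend on \cite{VV1} either.

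In this case the positive functional $\varepsilon$ is a faithful trace on $B_s$, and $\Delta(1)=\sum_kz_k\otimes S(z_k)$ for a self-adjoint orthonormal basis $\{z_k\}$ of $B_s$ (see \cite{NV}). The $S(z_k)$ are self-adjoint and $\sum_kz_k^2=1$. Let $a_k$ and $a'_k$ be the left and right actions of $z_k$ on the $B_s$-bimodule $H_U$, where $z\cdot\xi\cdot z'=\xi^1\varepsilon(z\xi^2z')$.

If $U$ is a partial isometry, the block matrix $X_{kl}=a_ka'_l$ is a contraction, being a compression of the image of $U$ in the GNS representation of $\varepsilon$. It is a column times a row, so its rank is at most $\dim H_U$. Thus
$$
\sum_{k,l}\mathrm{Tr}(X_{kl}^*X_{kl})\le\dim H_U=\sum_{k,l}\mathrm{Tr}(X_{kl}^2),
$$
that is, $\sum_{k,l}\|X_{kl}-X_{kl}^*\|_2^2\le0$. Since $1$ is a real combination of the $z_k$, all $a_k$ and $a'_k$ are self-adjoint. Put $U'=(\id\otimes S)(U)$. From $\varepsilon_t(b)=\varepsilon(1_1b)1_2$ and $\varepsilon_s(b)=\varepsilon(b1_1)S(1_2)$ (\cite{BNSz}, Section 2), we see that $UU'=\sum_ka_k\otimes S(z_k)$ and $U'U=\sum_ka'_k\otimes z_k$ are self-adjoint. Also $UU'U=U$ and $U'UU'=U'$. So $U'$ is the Moore--Penrose inverse of the partial isometry $U$, that is, $U'=U^*$.
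\end{remark}

\end{document}
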